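\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cou}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of universal quantum groups via lifting of inverses]
{Second cohomology and L\'evy-Khintchine decompositions for universal quantum groups via lifting of inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
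We give a short proof of the theorem of Das, Franz, Kula and Skalski that
$H^2(U_d^+,{}_\Cou\bc_\Cou)\cong\bc^{d^2-1}$, including their explicit basis.
It rests on the formula for the inverse of a matrix over a square-zero extension.
The same formula yields their basis of the second cohomology of $O_d^+$ and their
theorems on the properties (GC), (NC) and (LK) for universal unitary and orthogonal
quantum groups. With one further cocycle it also gives the second cohomology of every
$U_F^+$ without the use of resolutions, and shows that $U_F^+$ fails (NC) whenever $d\ge3$.
\end{abstract}

\maketitle

\section*{Introduction}

A L\'evy process on an involutive bialgebra is determined by its generating functional,
and a generating functional is built from a representation and a $1$-cocycle, see
\cite{Sch}. Not every $1$-cocycle can be used: the obstruction is a class in the second
Hochschild cohomology with trivial coefficients. The same obstruction decides whether a
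generating functional splits into a Gaussian and a purely non-Gaussian part. Franz,
Gerhold and Thom \cite{FGT} organised these questions, which go back to Sch\"urmann,
around three properties called (GC), (NC) and (LK).

For the universal quantum groups of Van Daele and Wang \cite{VDW} and Banica
\cite{Ba1,Ba2} the problem was studied by Das, Franz, Kula and Skalski \cite{DFKS1}.
They proved that $H^2(U_d^+)$ has dimension $d^2-1$, and found bases of this space and of
$H^2(O_d^+)$, whose dimension had been computed by Collins, H\"artel and Thom \cite{CHT}.
They also showed that $U_F^+$ and $O_F^+$ have (GC) and (LK) if $F^*F$ has simple spectrum,
whereas the remaining $U_F^+$, and $O_d^+$ for $d\ge3$, have none of the three properties.
Their computation of $H^2$ derives identities satisfied by all $2$-cocycles, proposes
values for a primitive, and then tests four families of relations on certain $3\times3$
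operator matrices taken from \cite{BFG}. In \cite{DFKS2} this method was extended to all
$U_F^+$ except those for which $d=3$ and the eigenvalues of $F^*F$ are distinct and in
geometric progression. Two further proofs use resolutions of the counit. Baraquin, Franz,
Gerhold, Kula and Tobolski \cite{BFGKT} obtain one for every $U_F^+$ from a resolution in
the orthogonal case, using glued free products and monoidal equivalences. Mang \cite{Ma}
computes the Anick resolution for $U_d^+$.

In this paper we show that neither a verification of relations nor a resolution is needed.
If we forget the involution, $\Pol(U_d^+)$ is the universal algebra with a matrix $u$
satisfying the single equation
\[
(u^t)^{-1}=(u^{-1})^t .
\]
A $2$-cocycle $c$ is a coboundary exactly when $u$ lifts to a solution $u+zT$ of this
equation in the square-zero extension defined by $c$. Both inverses exist there
automatically, and when we compare them the unknown scalar matrix $T$ cancels. What is left
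is one scalar matrix $\Delta(c)$, which is therefore a complete obstruction. Its trace is
visibly zero, and on cup products it is a commutator. Hence $H^2(U_d^+)\cong sl(d,\bc)$.

The ingredients have the following origins. The correspondence between $2$-cocycles and
square-zero extensions is due to Hochschild \cite{Ho}, and the operator matrices of
\cite[Lemma 5.4]{BFG} are a representation of such an extension. That invertibility lifts
modulo a nilpotent ideal is standard. The presentations without involution are those of
\cite{Bi} and \cite{DVL}. The map $\Delta$ turns out to be the defect map of
\cite{DFKS1,DFKS2}, and we evaluate it on the cup products chosen in \cite{DFKS1}. Our
contribution is the derivation of $\Delta$ by inverting a matrix, which replaces both
\cite[Lemmas 4.1, 4.3 and 4.4]{DFKS1} and the separate construction of generating
functionals through the Brown-Glockner-von Waldenfels algebra. No result of \cite{DFKS1}
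is used.

Section \ref{sec-prelim} contains the definitions and the lifting argument. The statements
on (GC), (NC) and (LK) are deduced in Section \ref{sec-generic} for generic $F$ and in
Section \ref{sec-nongeneric} for the other cases. The main result, Theorem \ref{thm-Ud},
opens Section \ref{sec-cohom}; it depends only on Section \ref{sec-prelim}. It is followed
by the orthogonal analogue. The last subsection, which is not needed for any of the above,
treats $H^2(U_F^+)$ for arbitrary $F$, including the case left open in \cite{DFKS2}. There
we also see that (NC), which is listed for generic $F$ in the abstract of \cite{DFKS1} but
not in its theorems, fails for $U_F^+$ when $d\ge3$.

\section{Notation and preliminaries}\label{sec-prelim}

Algebras are complex and unital, homomorphisms preserve units, and scalar products are
linear on the right. For a matrix $x=(x_{jk})$ we write $x^t=(x_{kj})$,
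$\bar x=(x_{jk}^*)$ and $x^*=\bar x^{\,t}$. Linear maps act on matrices entrywise. The
matrix units of $M_d(\bc)$ are denoted by $e_{jk}$, and $[V,W]=VW-WV$.

\subsection{Universal quantum groups}

Let $d\in\bn$, $F\in GL_d(\bc)$ and $Q=F^*F$. We call $F$ \emph{generic} if $Q$ has $d$
distinct eigenvalues.

The $^*$-algebra $\Pol(U_F^+)$ is universal for a $d\times d$ matrix $u$ such that $u$ and
$F\bar uF^{-1}$ are unitary. Explicitly,
\[
u^*u=uu^*=I,\qquad u^tQ\bar u=Q,\qquad \bar uQ^{-1}u^t=Q^{-1}.
\]
These matrix equations are selfadjoint, so they also present $\Pol(U_F^+)$ as an algebra
without involution. They say that $u^*$ is the inverse of $u$ and that $Q\bar uQ^{-1}$ is
the inverse of $u^t$. Thus for any algebra $B$ the homomorphisms $\pi:\Pol(U_F^+)\to B$
correspond, via $U=\pi(u)$, to the matrices $U\in M_d(B)$ such that
\begin{equation}\tag{U}\label{U}
U \text{ and } U^t \text{ are invertible},\qquad (U^t)^{-1}=Q\,(U^{-1})^t\,Q^{-1}.
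\end{equation}
Conjugating $u$ by a scalar unitary, we arrange in the unitary case that
$Q=\diag(q_1,\ldots,q_d)$.

If $F\bar F=\pm I$, the $^*$-algebra $\Pol(O_F^+)$ is universal for a unitary matrix $u$
with $u=F\bar uF^{-1}$. This relation is equivalent to its own conjugate, and can be written
as $u^*=\sigma(u)$, where
\[
\sigma(x)=F^tx^t(F^t)^{-1}.
\]
Eliminating the generators $u_{jk}^*$, we see that the homomorphisms $\Pol(O_F^+)\to B$
correspond to the matrices $U\in M_d(B)$ such that
\begin{equation}\tag{O}\label{O}
U \text{ is invertible},\qquad U^{-1}=\sigma(U).
\end{equation}

For $F=I$ we write $U_d^+$ and $O_d^+$. From now on $A$ stands for $\Pol(U_F^+)$ or
$\Pol(O_F^+)$. It has two characters $\Cou_\pm$ given by $\Cou_\pm(u)=\pm I$, and
$\Cou=\Cou_+$ is the counit.

\subsection{Cocycles and the properties (GC), (NC), (LK)}

A \emph{$2$-cocycle} is a linear map $c:A\ot A\to\bc$ with
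\begin{equation}\label{cocycle}
\Cou(a)c(b\ot e)+c(a\ot be)=c(ab\ot e)+c(a\ot b)\Cou(e),\qquad a,b,e\in A.
\end{equation}
It is a \emph{coboundary} if $c=\partial\psi$ for a linear functional $\psi$, where
$\partial\psi(a\ot b)=\Cou(a)\psi(b)-\psi(ab)+\psi(a)\Cou(b)$. The quotient of cocycles by
coboundaries is $H^2(A,{}_\Cou\bc_\Cou)$, abbreviated to $H^2(U_F^+)$ or $H^2(O_F^+)$.
Subtracting $c(1\ot1)\partial\Cou$ from $c$ gives $c(1\ot1)=0$, and then
$c(1\ot a)=c(a\ot1)=0$ by \eqref{cocycle}. \emph{All $2$-cocycles below are normalised in
this way.}

Let $\rho$ be a $^*$-representation of $A$ on a Hilbert space $H$. A
\emph{$\rho$-$\Cou$-cocycle} is a linear map $\eta:A\to H$ with
$\eta(ab)=\rho(a)\eta(b)+\eta(a)\Cou(b)$. Two such maps have a \emph{cup product}
\[
K(\eta,\eta')(a\ot b)=\la\eta(a^*),\eta'(b)\ra .
\]
It is a $2$-cocycle, since both sides of \eqref{cocycle} are equal to
\[
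\Cou(a)\la\eta(b^*),\eta'(e)\ra+\la\eta(a^*),\rho(b)\eta'(e)\ra
+\la\eta(a^*),\eta'(b)\ra\Cou(e).
\]

A \emph{generating functional} is a hermitian functional $\psi$ with $\psi(1)=0$ and
$\psi(a^*a)\ge0$ for $a\in\ker\Cou$. We say that $\eta$ \emph{admits} $\psi$ if
$K(\eta,\eta)=-\partial\psi$. If this equation holds for some linear functional, then it
holds for its hermitian part, which is a generating functional. So \emph{$\eta$ admits a
generating functional if and only if $K(\eta,\eta)$ is a coboundary}. Conversely, every
generating functional comes from a pair $(\rho,\eta)$ with $\eta(A)$ dense in $H$, and this
pair is unique up to unitary equivalence \cite[Theorem 2.3.4]{Sch}.

Put $H_G=\{\xi\in H:\rho(a)\xi=\Cou(a)\xi\text{ for all }a\in A\}$. The cocycle $\eta$ is
\emph{Gaussian} if $H_G=H$ and \emph{purely non-Gaussian} if $H_G=\{0\}$. In general its
components $\eta_G$ in $H_G$ and $\eta_N$ in $H_G^\perp$ are cocycles of these two kinds, and
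\begin{equation}\label{split}
K(\eta,\eta)=K(\eta_G,\eta_G)+K(\eta_N,\eta_N).
\end{equation}

\begin{deft}[\cite{FGT}]
The algebra $A$, or the corresponding quantum group, has the property
\begin{itemize}
\item (GC) if all Gaussian cocycles admit generating functionals;
\item (NC) if all purely non-Gaussian cocycles admit generating functionals;
\item (LK) if, for the cocycle $\eta$ of any generating functional, both $\eta_G$ and
$\eta_N$ admit generating functionals.
\end{itemize}
\end{deft}

By \eqref{split}, (GC) implies (LK).

\subsection{Lifting of inverses}

Given a $2$-cocycle $c$, let $A_c$ be the space $A\oplus\bc z$ with the product
\[
(a+sz)\bullet(b+tz)=ab+\big(\Cou(a)t+s\Cou(b)+c(a\ot b)\big)z .
\]
It is associative by \eqref{cocycle} and has unit $1$. A linear map $a\mapsto a+\psi(a)z$
is a homomorphism $A\to A_c$ precisely when $c=-\partial\psi$. Since the entries of $u$
and $u^{-1}$ generate $A$, a homomorphism is of this form as soon as it sends $u$ to
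$u+zT$ with $T\in M_d(\bc)$. Therefore
\begin{equation}\label{lift}
c\text{ is a coboundary}\iff
u+zT\text{ satisfies \eqref{U}, resp.\ \eqref{O}, for some }T\in M_d(\bc).
\end{equation}
For $x,y\in M_d(A)$ let $c(x,y)$ be the scalar matrix with entries
$\sum_p c(x_{jp}\ot y_{pk})$. For invertible $x$ put $c[x]=c(x^{-1},x)$.

\begin{lem}\label{lem-inverse}
Let $x\in M_d(A)$ be invertible, with $\Cou(x)=I$, and let $T\in M_d(\bc)$. Then $x+zT$ is
invertible in $M_d(A_c)$, and
\[
(x+zT)^{-1}=x^{-1}-z\,(T+c[x]).
\]
Moreover $c[x]=c(x,x^{-1})$.
\end{lem}

\begin{proof}
For $S\in M_d(\bc)$ we have
\begin{align*}
(x^{-1}+zS)\bullet(x+zT)&=I+z\big(S+T+c(x^{-1},x)\big),\\
(x+zT)\bullet(x^{-1}+zS)&=I+z\big(S+T+c(x,x^{-1})\big).
\end{align*}
So $x+zT$ has a left and a right inverse, and these must coincide.
\end{proof}

We apply the lemma to $u$ and, in the unitary case, to $u^t$. Here
\begin{equation}\label{entries}
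c[u]_{jk}=\sum_p c(u_{pj}^*\ot u_{pk}),\qquad
c[u^t]_{jk}=\sum_p\frac{q_j}{q_p}\,c(u_{jp}^*\ot u_{kp}).
\end{equation}
For $U_F^+$ let $\Delta(c)$ be the matrix $c[u]-c[u^t]^t$ with the entries $(j,k)$ for
which $q_j\ne q_k$ replaced by zero. For $O_d^+$ let $\Delta_O(c)=c[u]-c[u]^t$.

\begin{prop}\label{prop-defect}
\textup{(i)} A $2$-cocycle $c$ on $\Pol(U_F^+)$ is a coboundary if and only if
$\Delta(c)=0$.

\textup{(ii)} A $2$-cocycle $c$ on $\Pol(O_F^+)$ is a coboundary if and only if
$c[u]=T+\sigma(T)$ for some $T\in M_d(\bc)$. For $F=I$ this means that $\Delta_O(c)=0$.
\end{prop}

\begin{proof}
We use \eqref{lift}. By Lemma \ref{lem-inverse}, condition \eqref{U} for $u+zT$ reads
\[
T^t+c[u^t]=Q\,(T+c[u])^t\,Q^{-1}.
\]
If $q_j\ne q_k$, the $(k,j)$ entry of this equation determines $T_{jk}$. If $q_j=q_k$,
then $T_{jk}$ cancels, and the entry says that $\Delta(c)_{jk}=0$. This proves (i).
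Condition \eqref{O} reads $-(T+c[u])=\sigma(T)$, which gives (ii) after a change of sign
of $T$.
\end{proof}

For $F=I$ and $c=K(\eta,\eta)$ these are the criteria of
\cite[Theorems 3.3 and 3.8]{DFKS1}.

\subsection{Cup products}

The $1$-cocycles are also found by inverting a matrix. A linear map $\eta$ is a
$\rho$-$\Cou$-cocycle exactly when
$\left(\begin{smallmatrix}\rho&\eta\\0&\Cou\end{smallmatrix}\right)$ is a homomorphism into
the upper triangular operators on $H\oplus\bc$. Put $R=\rho(u)$. For $V\in M_d(H)$ the
matrix $U=\left(\begin{smallmatrix}R&V\\0&I\end{smallmatrix}\right)$ has inverse
$\left(\begin{smallmatrix}R^{-1}&-R^{-1}V\\0&I\end{smallmatrix}\right)$, and in the unitary
case $U^t=\left(\begin{smallmatrix}R^t&V^t\\0&I\end{smallmatrix}\right)$ is inverted in the
same way. By \eqref{U} and \eqref{O}, there is a (necessarily unique) cocycle with
$\eta(u)=V$ if and only if
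\begin{equation}\label{one}
(R^t)^{-1}V^t=Q\,(R^{-1}V)^t\,Q^{-1}\ \text{ for }U_F^+,\qquad
-R^{-1}V=\sigma(V)\ \text{ for }O_F^+.
\end{equation}
If $\eta(u)=V$, $\eta'(u)=W$ and $c=K(\eta,\eta')$, then \eqref{entries} becomes
\begin{equation}\label{cup}
c[u]_{jk}=\sum_p\la V_{pj},W_{pk}\ra,\qquad
c[u^t]_{kj}=\sum_p\frac{q_k}{q_p}\la V_{kp},W_{jp}\ra .
\end{equation}

\begin{lem}\label{lem-scalar}
Let $V\in M_d(\bc)$. An $\Cou_\pm$-$\Cou$-cocycle $\eta_V^\pm:A\to\bc$ with
$\eta_V^\pm(u)=V$ exists if and only if $VQ=QV$ in the case of $U_F^+$, and
$\sigma(V)=\mp V$ in the case of $O_F^+$. For $c=K(\eta_V^\pm,\eta_W^\pm)$, with equal
signs, we have $c[u]=V^*W$ and
\[
\Delta(c)=[V^*,W]\ \text{ for }U_F^+,\qquad \Delta_O(c)=[V^*,W]\ \text{ for }O_d^+.
\]
\end{lem}

\begin{proof}
Take $R=\pm I$ in \eqref{one} and use \eqref{cup}. For $U_F^+$ we have $V_{kp}=0$ unless
$q_k=q_p$, so $c[u^t]^t=WV^*$, and $[V^*,W]$ commutes with $Q$. For $O_d^+$ we have
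$c[u]^t=W^t\bar V=WV^*$.
\end{proof}

Note that $\eta_V^+$ is Gaussian and $\eta_V^-$ is purely non-Gaussian.

\section{The generic case}\label{sec-generic}

In the generic case the matrices of Gaussian cocycles are forced to be normal. This gives
\cite[Theorems 2.1 and 2.2]{DFKS1}, with no need for a normal form of $F$ in the orthogonal
case.

\begin{tw}\label{thm-generic}
Let $F\in GL_d(\bc)$ be generic. Then $U_F^+$ has the properties \textup{(GC)} and
\textup{(LK)}. If $F\bar F=\pm I$, so does $O_F^+$.
\end{tw}

\begin{proof}
The range of a Gaussian cocycle $\eta$ is spanned by the images of the finitely many
generators. Expanding $\eta$ in an orthonormal basis of its range, we write $K(\eta,\eta)$
as a finite sum of cocycles $c=K(\eta_V^+,\eta_V^+)$. It suffices to show that each of them
is a coboundary.

For $U_F^+$ the matrix $V$ commutes with $Q$, so it is diagonal and $\Delta(c)=[V^*,V]=0$.

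For $O_F^+$ the map $\sigma$ reverses products in $M_d(\bc)$, and $F^{-1}=\pm\bar F$ gives
\[
\sigma^2(X)=Q^tX(Q^t)^{-1},\qquad \sigma(X)^*=F\bar XF^{-1}=\sigma^{-1}(X^*),
\qquad X\in M_d(\bc).
\]
As $\sigma(V)=-V$, the first identity shows that $V$ commutes with the selfadjoint matrix
$Q^t$. The latter has simple spectrum, so $V$ is normal. The second identity gives
$\sigma(V^*)=-V^*$. Hence $\sigma(V^*V)=VV^*=V^*V=c[u]$, and Proposition
\ref{prop-defect}(ii) applies with $T=\frac12V^*V$.
\end{proof}

\section{The non-generic cases}\label{sec-nongeneric}

We now prove \cite[Theorems 3.5 and 3.10]{DFKS1}. As there and in \cite{FGT}, property (LK)
is disproved by letting two obstructions cancel in a direct sum.

\begin{tw}\label{thm-nongeneric}
The properties \textup{(GC)}, \textup{(NC)} and \textup{(LK)} all fail for $U_F^+$ if $F$
is not generic, and for $O_d^+$ if $d\ge3$.
\end{tw}

\begin{proof}
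It is enough to find $V,W\in M_d(\bc)$ such that $\eta_V^+$ and $\eta_W^-$ exist and
\begin{equation}\label{cancel}
[V^*,V]=-[W^*,W]\ne0 .
\end{equation}
Indeed, by Proposition \ref{prop-defect} and Lemma \ref{lem-scalar} neither cocycle then
admits a generating functional, so (GC) and (NC) fail. The direct sum
$\eta=\eta_V^+\oplus\eta_W^-$ does admit one, say $\psi$. By \eqref{cancel}, $V$ and $W$ are
linearly independent, so $\eta(A)=\bc^2$ and $\eta$ is the cocycle of $\psi$. Since
$\eta_G=\eta_V^+$, (LK) fails too.

For $U_F^+$ choose $j\ne k$ with $q_j=q_k$, and take $V=e_{jk}$, $W=e_{kj}$.

For $O_d^+$ use the columns $x=\frac1{\sqrt2}(1,i,0,\ldots,0)^t$ and
$y=(0,0,1,0,\ldots,0)^t$. The matrix $V=yx^t-xy^t$ is antisymmetric, $W=\bar xx^*$ is
symmetric, and
\[
V^*V=yy^t+\bar xx^t,\qquad VV^*=yy^t+xx^*,\qquad W^*W=xx^*,\qquad WW^*=\bar xx^t .
\]
As $xx^*\neq\bar xx^t$, we obtain \eqref{cancel}.
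\end{proof}

\begin{rem}
Antisymmetric $2\times2$ matrices are normal, while $W$ above is also defined for $d=2$.
So the same arguments show that $O_2^+$ has (GC) and (LK) but not (NC).
\end{rem}

\section{Second cohomology with trivial coefficients}\label{sec-cohom}

By Proposition \ref{prop-defect}, the linear maps $\Delta$ and $\Delta_O$ embed
$H^2(U_F^+)$ and $H^2(O_d^+)$ into $M_d(\bc)$. It remains to find their ranges. In this
section $\eta_V$ stands for $\eta_V^+$.

\subsection{Computing $H^2(U_d^+)$}

Here $Q=I$, so every $V\in M_d(\bc)$ defines a cocycle $\eta_V$. For $m\ne n$ pick any
index $l$, and for $1\le p<d$ put $V_p=e_{pp}+e_{p+1,p+1}+ie_{p,p+1}$. Let
\[
K_{m,n}=K(\eta_{e_{lm}},\eta_{e_{ln}}),\qquad K_p=K(\eta_{V_p},\eta_{V_p}).
\]
The next statement is \cite[Theorem 4.6]{DFKS1}.

\begin{tw}\label{thm-Ud}
For every $d\in\bn$ the map $\Delta$ induces an isomorphism
\[
H^2(U_d^+)\cong sl(d,\bc)\cong\bc^{d^2-1}.
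\]
The classes of $K_{m,n}$ $(m\ne n)$ and $K_p$ $(1\le p<d)$ form a basis.
\end{tw}

\begin{proof}
By \eqref{entries}, both $c[u]$ and $c[u^t]$ have trace $\sum_{j,k}c(u_{jk}^*\ot u_{jk})$.
Thus $\Delta$ takes values in $sl(d,\bc)$. By Lemma \ref{lem-scalar},
\[
\Delta(K_{m,n})=[e_{ml},e_{ln}]=e_{mn},\qquad
\Delta(K_p)=[V_p^*,V_p]=e_{p+1,p+1}-e_{pp},
\]
and these matrices form a basis of $sl(d,\bc)$.
\end{proof}

\subsection{Computing $H^2(O_d^+)$}

Put $Z_{mn}=e_{mn}-e_{nm}$. For $m<n$ let
\[
L_{m,n}=K(\eta^-_{e_{mm}},\eta^-_{e_{mn}+e_{nm}}),\qquad
\widehat K_{m,n}=K(\eta_{Z_{lm}},\eta_{Z_{ln}}),
\]
where in the second formula $d\ge3$ and $l\notin\{m,n\}$. We recover the dimension found in
\cite{CHT} and the basis of \cite[Theorem 4.9]{DFKS1}.

\begin{tw}
For every $d\in\bn$ we have $H^2(O_d^+)\cong\bc^{d(d-1)/2}$. The classes of $L_{m,n}$
$(m<n)$ form a basis, and for $d\ge3$ so do the classes of $\widehat K_{m,n}$ $(m<n)$.
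\end{tw}

\begin{proof}
The values of $\Delta_O$ are antisymmetric. By Lemma \ref{lem-scalar},
\[
\Delta_O(L_{m,n})=[e_{mm},e_{mn}+e_{nm}]=Z_{mn},\qquad
\Delta_O(\widehat K_{m,n})=[Z_{ml},Z_{ln}]=Z_{mn},
\]
and the $Z_{mn}$ with $m<n$ form a basis of the antisymmetric matrices.
\end{proof}

\subsection{Computing $H^2(U_F^+)$}

If $Q$ has three or more distinct eigenvalues, commutators no longer fill the range of
$\Delta$. As in \cite{DFKS2}, we get the missing classes from the standard
infinite-dimensional representation of Woronowicz's $SU_q(2)$. We add to it two copies of
the counit and a freely chosen unitary, which allows a cocycle supported on three basis
vectors for any three distinct eigenvalues.

\begin{lem}\label{lem-three}
Suppose that $q_1>q_3>q_2$. There are a $^*$-representation $\rho$ of $\Pol(U_F^+)$ and a
$\rho$-$\Cou$-cocycle $\eta$ such that $\Delta(K(\eta,\eta))$ is a linear combination of
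$e_{11},e_{22},e_{33}$ with a non-zero coefficient of $e_{33}$.
\end{lem}

\begin{proof}
Let $q=\sqrt{q_2/q_1}$, and let $H$ have an orthonormal basis $f_1,f_2,h_0,h_1,\ldots$.
Define operators on $H$ by
\[
\alpha f_j=f_j,\quad \gamma f_j=0,\quad
\alpha h_n=\sqrt{1-q^{2n}}\,h_{n-1},\quad \gamma h_n=q^nh_n,
\]
with $\alpha h_0=0$. Then $\gamma=\gamma^*$, $\alpha\gamma=q\gamma\alpha$ and
$\alpha^*\alpha+\gamma^2=\alpha\alpha^*+q^2\gamma^2=1$. Hence
$R_0=\left(\begin{smallmatrix}\alpha&-q\gamma\\ \gamma&\alpha^*\end{smallmatrix}\right)$
is unitary, and so is
\[
\diag(1,q)\,\bar R_0\,\diag(1,q)^{-1}=\diag(1,-1)\,R_0^*\,\diag(1,-1).
\]
It follows that for any unitary $S$ on $H$ the block-diagonal matrix
$R=R_0\oplus S\oplus I_{d-3}$ defines a $^*$-representation $\rho$.

For $s,t>0$ put
\[
\binom{\xi_1}{\xi_2}=\binom{sf_1}{h_0+tf_2},\qquad
\binom{\zeta_1}{\zeta_2}=R_0^*\binom{\xi_1}{\xi_2}=\binom{h_0+sf_1}{tf_2}.
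\]
Since $q_1>q_3>q_2$, we can choose $s$ and $t$ with
\[
s^2=(q_3/q_1)^2(1+s^2),\qquad 1+t^2=(q_3/q_2)^2t^2,
\]
that is, with $\|\xi_j\|=(q_3/q_j)\|\zeta_j\|$ for $j=1,2$. As $\xi_1\perp\xi_2$ and
$\zeta_1\perp\zeta_2$, we can then choose $S$ with
\[
S^{-1}\xi_j=(q_3/q_j)\,\zeta_j,\qquad j=1,2 .
\]
This is exactly condition \eqref{one} for the matrix $V$ whose only non-zero entries are
$V_{13}=\xi_1$ and $V_{23}=\xi_2$. For the corresponding cocycle, \eqref{cup} gives
\[
\Delta(K(\eta,\eta))=\big(\|\xi_1\|^2+\|\xi_2\|^2\big)e_{33}
-\frac{q_1}{q_3}\|\xi_1\|^2e_{11}-\frac{q_2}{q_3}\|\xi_2\|^2e_{22}.\qedhere
\]
\end{proof}

The following theorem was proved in \cite{DFKS2} apart from the case of a geometric
progression, whose dimension was determined in \cite{BFGKT}.

\begin{tw}\label{thm-UF}
For every $F\in GL_d(\bc)$ the map $\Delta$ induces an isomorphism of $H^2(U_F^+)$ onto
\[
sl_Q(d)=\{D\in M_d(\bc):DQ=QD,\ \Tr(QD)=\Tr(Q^{-1}D)=0\}.
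\]
\end{tw}

\begin{proof}
From \eqref{entries}, and from the second expression for $c[x]$ in Lemma
\ref{lem-inverse}, we get
\begin{align*}
\Tr(Q^{-1}c[u])&=\sum_{j,k}q_k^{-1}c(u_{jk}^*\ot u_{jk})=\Tr(Q^{-1}c[u^t]),\\
\Tr(Qc[u])&=\sum_{j,k}q_j\,c(u_{jk}\ot u_{jk}^*)=\Tr(Qc[u^t]).
\end{align*}
So the range of $\Delta$ lies in $sl_Q(d)$.

Conversely, let $D\in sl_Q(d)$. Let $\lambda_1>\dots>\lambda_r$ be the distinct eigenvalues
of $Q$, and let $t_i$ be the trace of $D$ on the $\lambda_i$-eigenspace. For $1<i<r$ apply
Lemma \ref{lem-three}, after relabelling the indices, to $\lambda_1>\lambda_i>\lambda_r$.
Subtracting multiples of the resulting matrices, we may assume that $t_i=0$ for $1<i<r$.
The conditions $\sum_i\lambda_it_i=\sum_i\lambda_i^{-1}t_i=0$ then force all $t_i$ to
vanish. Thus $D$ is a sum of commutators of matrices commuting with $Q$, and lies in the
range of $\Delta$ by Lemma \ref{lem-scalar}.
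\end{proof}

We finish by settling (NC) in the unitary case. For most $Q$ the negative answer is
implicit in the cup products of \cite{DFKS2}.

\begin{cor}
The quantum group $U_F^+$ has the property \textup{(NC)} if and only if $F$ is generic and
$d\le2$.
\end{cor}

\begin{proof}
Non-generic matrices are covered by Theorem \ref{thm-nongeneric}, so let $F$ be generic. If
$d\le2$, then $sl_Q(d)=\{0\}$ and every $2$-cocycle is a coboundary. If $d\ge3$, take $\eta$
from Lemma \ref{lem-three}. Then $K(\eta,\eta)$ is not a coboundary, whereas
$K(\eta_G,\eta_G)$ is one by Theorem \ref{thm-generic}. By \eqref{split}, $\eta_N$ admits no
generating functional.
\end{proof}

\end{document}
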